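# Probability distribution in the Toda system: Exact singular patterns, the steady state, and the rate at which it is reached

Claude

*Autonomous unpublished manuscript*

**Abstract**

This study determines the long-time behavior of an ensemble released from rest in the two-dimensional Toda potential, a problem recently explored numerically by Petrović, Starčević, Stojanov and Huang. The flow and its Jacobian are expressed through one elliptic function. We prove that the number of singular lines grows linearly, with an explicit coefficient, and that all but boundedly many of them are fold rings or triangles with exactly six cusps. The steady state is found in closed form. It has an inverse square-root peak at the center, from which three logarithmic ridges emerge. Its $L^1$ distance from the distribution at time $t$ is of exact order $t^{-1/2}$.

Convergence in total variation is also proved in any dimension, for natural integrable systems that are nondegenerate on the tori occupied by the ensemble. These include the periodic Toda lattice with any number of particles and any initial density.

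**Introduction**

We consider non-interacting particles that start from rest in the potential of the periodic Toda lattice [1]. J. Ford et al. reduced the three-particle lattice to motion in a plane and gave numerical evidence of its integrability [2]. M. Hénon then found the integrals of motion [3], and M. Kac and P. van Moerbeke solved the periodic problem by hyperelliptic integrals [4]. V. Kaloshin et al. recently noted that, at large energy, the three-particle orbits with vanishing cubic integral are periodic [5].

S. Petrović et al. computed the configuration-space distribution of a uniform ensemble in the planar system [6]. At short times they found two families of singular lines: double-cusped triangles and lines following the equipotentials. They extrapolated a linear growth in the number of these lines, observed a steady state with a central peak at their numerical resolution, and anticipated that the remaining oscillation of the central yield dies out. Their work contains no proof of these statements, no formula for the limit and no convergence rate.

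A separate line of work concerns phase mixing. S. Tremaine described the catastrophes formed by cold ensembles [7], and Y. Colin de Verdière proved that wave fronts on integrable surfaces grow linearly in length [8]. Weak convergence to equilibrium is known for ensembles with a density in phase space [9, 10] and for Lagrangian manifolds transverse to the invariant tori [11]. Neither setting covers the present ensemble, which meets the tori along curves and occupies only resonant tori. Weak convergence would also leave open whether the spatial density itself converges.

Our aim is to settle these questions analytically. Theorem 1 counts and classifies the singular lines, Theorem 2 gives the steady state, and Theorem 3 gives the sharp rate. Theorem 4 extends the convergence to all dimensions, using the convexity theorem of A. Henrici and T. Kappeler [12] for the Toda lattice.

**Theory**

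Let $q=(x,y)$, $n_1=(\frac{\sqrt3}{2},\frac12)$, $n_2=(-\frac{\sqrt3}{2},\frac12)$ and $n_3=(0,-1)$. The Hamiltonian of [2, 6] is

$$H=\tfrac12|p|^2+V,\qquad V=\frac{S-3}{24},\qquad S=u_1+u_2+u_3,\qquad u_i=e^{r_i},\quad r_i=4n_i\cdot q. \tag{1}$$

Thus $u_1u_2u_3=1$, and the equations of motion read

$$\ddot r_i=S/3-u_i. \tag{2}$$

We measure energy by $h=24H+3=12|p|^2+S$. The particles start from rest at points $a$ distributed uniformly in $\Omega=\{V<E\}$, so that $h=S(a)<h_E=24E+3$. Any $E>0$ is allowed. The choice in [6] is $E=1$, $h_E=27$, with time measured by $\tau=t/2\pi$.

The Jacobian of the mapping $a\mapsto q(t)$ is denoted by $J$, and the probability density of $q(t)$ by $\rho_t$. Constants $c,C>0$ may depend on $E$ but not on $t$.

With $(i,j,k)$ cyclic, put $\xi_i=u_j-u_k$, $\Delta=\xi_1\xi_2\xi_3$, $\kappa=\sum u_ju_k$, and

$$\alpha=\tfrac12\sum\xi_i^2=h^2-3\kappa,\qquad \beta=\sum u_i\xi_i^2=h\kappa-9. \tag{3}$$

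Unless stated otherwise, these quantities and the $u_i$ are evaluated at $a$.

Define $\lambda(t,h)$ by $\lambda(0)=\dot\lambda(0)=0$ and

$$3\ddot\lambda=1+h\lambda-2\lambda^3,\qquad\text{so that}\qquad 3\dot\lambda^2=\lambda(2+h\lambda-\lambda^3). \tag{4}$$

This elliptic function oscillates between $0$ and the positive root $\ell\ge2$ of $\ell^3=h\ell+2$. Substituting $1/\lambda=1/\ell+\zeta^2$ in the period integral gives its frequency $\omega(h)$:

$$\frac{\pi}{\omega}=\sqrt6\int_0^\infty\frac{d\zeta}{\sqrt{\zeta^4+c_1\zeta^2+c_0}},\qquad c_1=\frac{\ell^2}{2}+\frac2\ell,\quad c_0=\ell+\frac1{\ell^2}. \tag{5}$$

Both coefficients have positive derivative in $\ell$, and $d\ell/dh>0$. Hence $\omega$ is analytic and $\omega'>0$ for $h\ge3$. At $h=3$ one has $\omega=1$ and $\lambda=(1-\cos t)/(2+\cos t)$.

**Lemma 1.** *Let $D=\prod(1+\lambda u_i)$. The particle released at $a$ satisfies*

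$$u_i(q(t))=\frac{u_iD}{(1+\lambda u_i)^3},\qquad J=\frac{1-h\lambda+4\lambda^3-2(\alpha-\beta\lambda)\,\partial_h\lambda}{D}. \tag{6}$$

*Proof.* The three expressions for $u_i(q(t))$ have product one and the correct initial data. Since $u_i$ is a root of $u^3-hu^2+\kappa u-1$,

$$u_iD=(1+\lambda u_i)(u_i+h\lambda u_i+\lambda^2-\lambda u_i^2).$$

Together with (4), this gives

$$\frac{u_iD}{(1+\lambda u_i)^3}-3\frac{d^2}{dt^2}\log(1+\lambda u_i)=\lambda^2 .$$

So $\ddot r_i+u_i(q(t))$ does not depend on $i$. Summing over $i$ shows that (2) holds.

Write $\equiv$ for equality modulo the vector $(1,1,1)$. A variation of the initial point produces

$$\delta r_i(t)\equiv g_i\,\delta r_i+f_i\sum_l u_l\,\delta r_l,\qquad g_i=\frac{1-2\lambda u_i}{1+\lambda u_i},\quad f_i=-\frac{3u_i\,\partial_h\lambda}{1+\lambda u_i}. \tag{7}$$

On the plane $\sum\delta r_i=0$, this map has determinant $\frac13\sum g_jg_k+\frac13\sum g_i\xi_i(f_j-f_k)$. The first sum contributes $(1-h\lambda+4\lambda^3)/D$. The second contributes $-\partial_h\lambda\sum(1-2\lambda u_i)\xi_i^2/D$. ∎

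Introduce the phase $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Lambda(\theta,h)=\lambda(\theta/\omega,h)$. Replacing $\lambda$ by $\Lambda$ in (6) defines an analytic map $\Phi(a,\theta)$, even in $\theta$, with

$$q(t)=\Phi(a,t\omega(h)).$$

Each nonconstant orbit runs back and forth between two rest points, $a$ and $a^*=\Phi(a,\pi)$. The map $a\mapsto a^*$ is an analytic involution preserving $h$.

As coordinates for $a$ we use $\varepsilon=\sqrt{h-3}$ and the polar angle $\varphi$. A function is called *regular* if it is analytic in these coordinates up to and including $\varepsilon=0$. Since $S$ is strictly convex, with a nondegenerate minimum at the center, $|a|/\varepsilon$, $\alpha/\varepsilon^2$, $\beta/\varepsilon^2$ and $da/(\varepsilon\,d\varepsilon\,d\varphi)$ are regular and positive.

Put $s=t\varepsilon^2$. By (6), $J$ is the value at $\theta=t\omega(h)$ of

$$\tilde J=A+s\,b,\qquad A=\frac{1-h\Lambda+4\Lambda^3-2(\alpha-\beta\Lambda)\Lambda_h}{D},\qquad b=-\frac{2\omega'\Lambda_\theta(\alpha-\beta\Lambda)}{\varepsilon^2D}. \tag{8}$$

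Both $A$ and $b$ are regular and independent of $t$. Near the center,

$$\Phi=a\cos\theta+O(\varepsilon^2),\qquad A|_{\varepsilon=0}=\cos^2\theta,\qquad b|_{\varepsilon=0}=-2\omega'(3)\sin\theta\cos\theta. \tag{9}$$

**Lemma 2.** *For every $(\varepsilon,\varphi)$, including $\varepsilon=0$, the function $b$ has exactly four zeros in $\theta$, all simple. They are $0$, $\pi$ and $\pm\theta_*$, where $\theta_*\in(0,\pi)$ is regular.*

*Proof.* The only zeros of $\Lambda_\theta$ are $0$ and $\pi$, and they are simple. It therefore suffices to show that $0<\alpha/\beta<\ell$. At $\varepsilon=0$, $\alpha/\beta=1/2$. Otherwise, order the indices so that $u_1\ge u_2\ge u_3$. Then $\xi_2^2\ge\xi_1^2+\xi_3^2$, and so $\beta\ge u_2\xi_2^2\ge u_2\alpha$. Finally, $u_2^2\ge u_2u_3=1/u_1>1/h>1/\ell^2$. ∎

**Results**

We begin with the singular patterns, using H. Whitney's criterion [13]. Suppose that $dJ\ne0$ on the critical curve $J=0$, and let $\Gamma$ be the image of a parametrization of this curve with nonzero speed. A point is a fold if $\Gamma'\neq0$, and a cusp if $\Gamma'=0$ and $\Gamma''\ne0$.

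**Theorem 1.** *As $t\to\infty$, the critical set $\{J=0\}\cap\overline\Omega$ has*

$$\frac{2(\omega(h_E)-1)}{\pi}\,t+O(1) \tag{10}$$

*connected components. Apart from a number bounded independently of $t$, they are nested smooth closed curves around the center, alternating between two kinds.*

*(i) Rings. Every point is a fold, and the image follows an equipotential line.*

*(ii) Triangles. Exactly six points are cusps and all others are folds. The image follows a three-cusped curve twice. The cusps lie in pairs on the three half-lines with directions $-n_i$, and a cusp formed by a particle of energy $h$ is at distance $\frac12\log(h/3)$ from the center. The two cusps of a pair are distinct and $O(1/t)$ apart.*

*Here "follows" means that the relative error is $O(1/s)$, in $C^1$ for rings and in $C^2$ for triangles.*

*Proof.* Put $\sigma=1/s$. By Lemma 2 and compactness, for $s\ge s_0$ with $s_0$ large, the equation $b+\sigma A=0$ has exactly four solutions $\theta=\Theta(\varepsilon,\varphi,\sigma)$ modulo $2\pi$. They are simple and regular, and at $\sigma=0$ they reduce to $0,\theta_*,\pi,2\pi-\theta_*$. In this region the critical set is given by

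$$t\,\omega(3+\varepsilon^2)=\Theta\big(\varepsilon,\varphi,1/(t\varepsilon^2)\big)+2\pi n,\qquad n\in\mathbb Z. \tag{11}$$

The derivative of the left side in $\log\varepsilon$ is comparable to $s$, and its higher derivatives are $O(s)$. The derivatives of the right side in $\log\varepsilon$ and $\varphi$ are $O(1)$.

Enlarge $s_0$ if necessary. Each branch and each $n$ then give at most one solution $\varepsilon(\varphi)$. On it $dJ\neq0$, and the first two derivatives of $\log\varepsilon(\varphi)$ are $O(1/s)$. The left side of (11) ranges from $t+O(1)$ to $t\omega(h_E)$, and there are four branches per interval of length $2\pi$. So the number of closed curves lying in $\{s>s_0,\ h<h_E\}$ is given by (10). They are nested in the order of the branches.

Every other component meets $\partial\Omega$ or $\{s\le s_0\}$. On $\partial\Omega$, the numerator of $J$ is affine in $\kappa$ by (3) and (6), and $(h,\kappa)$ determine the $u_i$ up to order. Hence $J$ has at most six zeros there or vanishes identically. On $\{s\le s_0\}$, formula (8) expresses $J$ as an analytic function of $(\sqrt s,\varphi)$ and of the parameters $(t^{-1/2},\,t\bmod2\pi)$, all in a compact set. By Gabrielov's finiteness theorem [14], the fibers of a compact semianalytic set under a projection have a uniformly bounded number of components. This proves (10).

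*Rings.* Let $\bar\varepsilon$ be any value of $\varepsilon(\varphi)$ on a curve from the branch $0$ or $\pi$. Since $\Phi/\varepsilon$ is regular, $\Gamma/\bar\varepsilon$ is within $O(1/s)$ in $C^1$ of $a/\bar\varepsilon$ or $a^*/\bar\varepsilon$, taken along $\varepsilon=\bar\varepsilon$. Both parametrize the rescaled equipotential line with speed bounded below. By (9), the bound is uniform down to $\bar\varepsilon=0$. Thus $\Gamma'\ne0$.

*Triangles.* On the other two branches, (9) shows that $\Theta=\pm\pi/2$ at $\varepsilon=0$, for every $\sigma$. Hence

$$F(\varepsilon,\varphi,\sigma)=\varepsilon^{-2}\Phi(a,\Theta)$$

is regular, and $\Gamma/\bar\varepsilon^2$ is within $O(1/s)$ in $C^2$ of $F(\bar\varepsilon,\cdot,0)$.

The coefficient of $t$ in $\tilde J$ is proportional to $\partial_\theta\Phi\wedge\partial_\varphi\Phi$. Therefore $\Phi(a,\theta_*)$ describes the envelope of the orbits of a given energy. It does so twice, because $a$ and $a^*$ give the same orbit.

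To differentiate this curve, use the variation $\delta r_i=\xi_i$, which is a regular nonzero multiple of $\partial_\varphi$. Put $z=1/\Lambda(\theta_*,h)=\beta/\alpha$. Then $\delta h=0$, $\delta\kappa=\Delta$ and, by (3), $\delta z=\Delta(3z+h)/\alpha$. Moreover,

$$(z-2u_i)\xi_i=\frac{\Delta}{\alpha}(3u_i-h).$$

Indeed, both sides are orthogonal to $(1,1,1)$ and to $(\xi_i)$, and both have scalar product $2\Delta$ with $(u_i)$. The image point is $r_i-3\log(z+u_i)$ modulo $(1,1,1)$, so its variation is

$$\frac{(z-2u_i)\xi_i-3\,\delta z}{z+u_i}\equiv-\frac{4\Delta(3z+h)}{\alpha}\cdot\frac1{z+u_i}. \tag{12}$$

Modulo $(1,1,1)$, the vector $(1/(z+u_i))$ is $\varepsilon$ times a regular nonvanishing vector. It follows that

$$\partial_\varphi F(\varepsilon,\varphi,0)=(\Delta/\varepsilon^3)\,W,$$

with $W$ regular and nowhere zero. Since $\xi_3=2e^{2y}\sinh(2\sqrt3x)$, and similarly for $\xi_1$ and $\xi_2$, the function $\Delta/\varepsilon^3$ has exactly six zeros in $\varphi$. They are simple and lie on the symmetry axes. For large $s_0$, therefore, $\Gamma'$ can vanish only near these six angles, at most once near each, and $\Gamma''\neq0$ there.

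It does vanish on the axes. Take $u=(v,v,v^{-2})$, so that $h=2v+v^{-2}$ and $\alpha/\beta=1/(2v)$. At $\Lambda=1/(2v)$ one has $1-h\Lambda+4\Lambda^3=0$, so $A=b=0$. Thus the critical curve crosses the axis exactly where $\lambda=1/(2v)$. By reflection symmetry its tangent there is $\delta r=(1,-1,0)$, which (7) multiplies by $g_1=0$.

Formula (6) now gives $u_1(q(t))=u_2(q(t))=h/3$, that is, $q(t)=(0,\frac12\log(h/3))$. The two crossings of this axis have $v>1$ and $v<1$. Their values of $\lambda$ differ, and hence so do their energies. The difference in energy is $O(\varepsilon^2/s)=O(1/t)$. ∎

Let AGM denote the arithmetic-geometric mean. Gauss's formula turns (5) into

$$\omega=\sqrt{2/3}\;\mathrm{AGM}\Big(\tfrac12\sqrt{c_1+2\sqrt{c_0}},\;c_0^{1/4}\Big).$$

For $h_E=27$ one has $\ell\approx5.2328$ and $\omega\approx1.4887$. The number of singular lines is therefore $4(\omega(27)-1)\tau+O(1)$, with coefficient approximately $1.955$. The law $2\tau$ extrapolated in [6] is close to this, but not exact.

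We turn to the steady state. Define $\rho_\infty$ as the density of $\Phi(a,\theta)$ when $a$ and $\theta$ are independent and uniform. In the next theorem and its proof, $u_i$, $\xi_i$ and $\Delta$ are evaluated at the current position $q$. Put

$$\Pi(m)=\prod_i(m-u_i),\qquad T_i(m)=u_i+\frac{\Pi'(u_i)}{m-u_i},\qquad h_q(m)=\sum_iT_i(m).$$

**Theorem 2.** *For $q\in\Omega$ off the symmetry axes,*

$$\rho_\infty(q)=\frac{\sqrt3}{\pi|\Omega|}\int_{\Pi(m)>0,\ h_q(m)<h_E}\frac{\omega(h_q(m))}{\sqrt{\Pi(m)}}\,dm. \tag{13}$$

*Let $\gamma\in(0,\pi/3)$ be the angle between $q$ and the nearest of the directions $-n_i$. As $q\to0$, uniformly in $\gamma$,*

$$\rho_\infty(q)=\frac{3^{1/4}\,\big(1+O(|q|^{1/2})\big)}{|\Omega|\;|q|^{1/2}\;\mathrm{AGM}\big(\sqrt{\sin\gamma},\sqrt{\sin(\gamma+\pi/3)}\big)}. \tag{14}$$

*Proof.* Put $d_i=\dot r_j-\dot r_k=4\sqrt3\,n_i^\perp\cdot p$, where $\perp$ is rotation by a right angle. Then $\dot d_i=-\xi_i$, and Hénon's cubic integral [3] takes the form

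$$K=d_1d_2d_3-3\sum u_id_i .$$

It vanishes on every orbit released from rest.

Conversely, every orbit with $K=0$ has a rest point. To see this, put $w_i=u_i^{1/3}d_i$. Then

$$\dot w_iw_j-w_i\dot w_j=(u_iu_j)^{1/3}K/3=0 .$$

If $p$ never vanished, the direction of $w$ would be constant. Since $\sum w_iu_i^{-1/3}=0$, the particle would move monotonically along a straight line in the homogeneous coordinates $u_i^{-1/3}$. Being bounded, it would tend to the equilibrium, which is impossible for $H>0$.

Apart from the equilibrium, the pairs $(a,\theta)$ therefore cover $\{K=0,\ h<h_E\}$ exactly twice. The measure $\delta(K)\,dq\,dp$ is invariant under the flow. Near $t=0$,

$$K=-72\sqrt3\,(\nabla V)^\perp\cdot p+O(|p|^3),\qquad p=-t\nabla V+O(t^2).$$

In the coordinates $(a,t)$, the measure thus equals $da\,dt/(72\sqrt3)$ at $t=0$, and by invariance for all $t$. Using $da\,d\theta=\omega\,da\,dt$, we obtain

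$$\rho_\infty(q)=\frac{72\sqrt3}{\pi|\Omega|}\int_{h<h_E}\omega(h)\,\delta(K)\,dp .$$

Parametrize the momenta by $d_i=\mu\,\xi_i(u_i-m)$ with $\mu\neq0$. This omits one line, on which $K=0$ only at $p=0$. Then

$$dp=\frac{|\mu\Delta|}{24\sqrt3}\,d\mu\,dm,\qquad K=\mu\Delta\,(3-\mu^2\Pi(m)).$$

Integration over $\mu$ picks out the two roots of $\mu^2=3/\Pi$ and leaves $dm/(72\sqrt\Pi)$. At these roots, partial fractions give

$$h=S+\tfrac16\sum d_i^2=S+\frac{\sum\xi_i^2(m-u_i)^2}{2\Pi(m)}=h_q(m).$$

This proves (13).

Now let $d\nu=dm/\sqrt\Pi$ on $\{\Pi>0\}$, and order $u_1>u_2>u_3$. The identity

$$\Pi(T_i(m))=T_i'(m)^2\,\Pi(m)$$

shows that each $T_i$ preserves $\nu$. The map $T_3$ exchanges the intervals $(u_3,u_2)$ and $(u_1,\infty)$. By Gauss's formula, the total mass is

$$|\nu|=\frac{2\pi}{\mathrm{AGM}(\sqrt{u_1-u_2},\sqrt{u_1-u_3})}\ \ge\ c|q|^{-1/2}.$$

Replacing $\omega(h_q)\mathbf 1_{h_q<h_E}$ by $1$ changes the integral in (13) by at most

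$$C\int\min(1,|h_q-3|)\,d\nu\le3C\int\min(1,|m-1|)\,d\nu=O(|q|\,|\nu|+1).$$

In the last step, the region $|m-1|\le2\max|u_i-1|$ contributes $O(|q||\nu|)$. Outside it, $\Pi\ge(m-1)^3/8$, and the contribution is $O(1)$. Finally, up to factors $1+O(|q|)$,

$$u_1-u_2=4\sqrt3\,|q|\sin\gamma,\qquad u_1-u_3=4\sqrt3\,|q|\sin(\gamma+\pi/3).$$

This gives (14). ∎

The central peak thus has exponent $1/2$. The harmonic approximation $q=a\cos\theta$ would predict exponent $1$, so it fails even arbitrarily close to the center. As $\gamma\to0$, (14) diverges logarithmically. These three ridges lie on the half-lines that carry the cusps in Theorem 1.

The next theorem shows that $\rho_\infty$ is the limit of $\rho_t$.

**Theorem 3.** *For all sufficiently large $t$,*

$$c\,t^{-1/2}\le\int|\rho_t-\rho_\infty|\,dq\le C\,t^{-1/2}. \tag{15}$$

*Proof.* Let $\chi$ be the bounded $2\pi$-periodic sawtooth function with $\chi'=\sum_n\delta_{2\pi n}-1/2\pi$. Put $\psi=\theta-t\omega(h)$.

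*Upper bound.* Let $g$ be smooth with $|g|\le1$, and put $G=g\circ\Phi$. Then

$$|\Omega|\int g\,(\rho_t-\rho_\infty)\,dq=\iint G\,\chi'(\psi)\,da\,d\theta. \tag{16}$$

In the space of $(a,\theta)$, consider the field $Y=\nabla\Phi_1\times\nabla\Phi_2$. It is divergence-free and satisfies $YG=0$ and $Y\psi=\tilde J$. Its $a$-components are linear in $\partial_\theta\Phi=O(\varepsilon)$. Hence $Y$ is regular in $(\varepsilon,\varphi,\theta)$ and $Y\varepsilon=O(\varepsilon)$. In particular,

$$|YA|+|Yb|\le C,\qquad |Ys|\le Cs .$$

Choose a smooth cutoff $\eta=\eta_0(\sqrt s\,|b|/R)$, where $0\le\eta_0\le1$, $\eta_0=0$ on $[0,1]$ and $\eta_0=1$ on $[2,\infty)$. Fix $R$ large. On the support of $\eta$ we then have $s\ge1$, $|\tilde J|\ge s|b|/2$, $|Y\tilde J|\le Cs$ and $|Y\eta|\le C/|b|$. Therefore

$$|Y(\eta/\tilde J)|\le\frac{C}{s\,b^2}.$$

By Lemma 2 and compactness, the integral of this bound over $\{\theta:|b|\ge R/\sqrt s\}$ is at most $Cs^{-1/2}$.

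Write $\eta\chi'(\psi)=(\eta/\tilde J)\,Y[\chi(\psi)]$ and integrate by parts. The part of (16) containing $\eta$ is bounded by

$$C\int_\Omega s^{-1/2}\,da+C\int_{\partial\Omega\times\mathbb T}\frac{\eta}{|\tilde J|}\le Ct^{-1/2}+C\,\frac{\log t}{t},$$

because $1/\varepsilon$ is integrable over $\Omega$.

It remains to treat $1-\eta$, which is supported where $|b|\le2R/\sqrt s$. For each $a$, this set has $\theta$-measure at most $Cs^{-1/2}$. The constant term of $\chi'$ therefore contributes $O(t^{-1/2})$.

The delta terms contribute at most the area of the set of $a$ for which $|b(a,t\omega)|\le2R/\sqrt s$. Use the radial variable $X=t(\omega-1)$. It is comparable to $s$, and $da$ is comparable to $dX\,d\varphi/t$. On the set in question, $t+X$ is within $CX^{-1/2}$ of one of $0,\pi,\pm\theta_*$ modulo $2\pi$. At fixed $\varphi$, we have $d\theta_*/dX=O(1/X)$. So for all large integers $n$, the set occupies length at most $Cn^{-1/2}$ in $n\le X\le n+1$. Summing over $n\le Ct$ gives area $O(\sqrt t/t)$. Taking the supremum over $g$ proves the upper bound.

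*Lower bound.* Fix a small $\delta>0$, and let $U=\{h_E-2\delta\le S\le h_E-\delta\}$. A particle located in $U$ has $12|p|^2\le2\delta$, so its phase is close to $j\pi$ with $j=0$ or $1$. For these phases, $\Phi(\cdot,\theta)$ is close to the identity or to the involution $a\mapsto a^*$, and is a diffeomorphism.

The preimage of $q\in U$ therefore consists of two arcs $a=a_j(q,\theta)$. On each arc, $h=S(q)+12|p|^2$ is even in $\theta-j\pi$ and has positive second derivative. Put

$$\Psi_j=t\,\omega(h(a_j))-\theta,\qquad W_j=|\det\partial_qa_j|/|\Omega| .$$

The weights $W_j$ are smooth and bounded below. For almost every $q\in U$,

$$\rho_t(q)-\rho_\infty(q)=\sum_{j=0}^1\int W_j\,\chi'(\Psi_j)\,d\theta .$$

Uniformly on $U$, $\Psi_j''$ is comparable to $t$. The minimum of $\Psi_j$ is attained at $\theta_j=j\pi+O(1/t)$, and equals $t\omega(S(q))-j\pi+O(1/t)$.

On each side of the interval $|\theta-\theta_j|\le t^{-1/2}$, the derivative $\Psi_j'$ is monotone and $|\Psi_j'|\ge c\sqrt t$. Integration by parts bounds the contribution of these outer parts by $Ct^{-1/2}$. Inside the interval, the constant term contributes $O(t^{-1/2})$ and the delta terms are nonnegative.

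Suppose that $t\omega(S(q))\in(-2\delta_1,-\delta_1)$ modulo $2\pi$, with $\delta_1$ small and fixed. Then $\Psi_0$ crosses a multiple of $2\pi$ inside the interval, at a point where $|\Psi_0'|\le C\sqrt{\delta_1t}$. Hence

$$\rho_t(q)-\rho_\infty(q)\ge(c\,\delta_1^{-1/2}-C)\,t^{-1/2}\ge t^{-1/2}$$

if $\delta_1$ is small enough. Since $\omega'>0$, the area of the set of such $q$ tends to $\delta_1|U|/2\pi$. This proves the lower bound. ∎

The yield of any bin, whatever its size or position, is therefore within $C\tau^{-1/2}$ of its steady value. In particular, the difference between the central yields at $\tau=n/2$ and $\tau=n/2+1/4$ tends to zero, as anticipated in [6]. The lower bound shows that the folds prevent any faster convergence in $L^1$.

Convergence itself does not require the explicit solution.

**Theorem 4.** *Let $H=\frac12|p|^2+V(q)$, with $V$ smooth on $\mathbb R^n$. Suppose that, for almost every $a$, the point $(a,0)$ lies on an invariant torus near which there are smooth action-angle variables, and that $\det(\partial^2H/\partial I^2)\neq0$ on this torus. Release particles from rest with any probability density $f\in L^1(\mathbb R^n)$. Then the distribution of $q(t)$ converges in total variation to an absolutely continuous limit.*

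*The hypotheses hold for the periodic Toda lattice with any number $N\ge3$ of particles, in the center-of-mass frame.*

*Proof.* The evolution of measures is linear and does not increase total variation. We may therefore assume that $f\ge0$ is continuous and supported in a small neighborhood $U$ of a point $a_0$ satisfying the hypothesis. Normalize $I(a_0,0)=0$, and let $g^v$ denote translation of the angles by $v$.

*The frequencies.* The reversal $\mathcal R(q,p)=(q,-p)$ fixes $(a_0,0)$ and maps orbit closures to orbit closures. By nondegeneracy, the tori that are orbit closures are dense. Hence $\mathcal R$ permutes the nearby tori, and $I\circ\mathcal R$ is a function of $I$. Its components generate $2\pi$-periodic flows, so $I\circ\mathcal R=PI$ for an integer matrix $P$ with $P^2=1$. Since $\mathcal R$ reverses the symplectic form,

$$\mathcal Rg^v\mathcal R=g^{-P^Tv}.$$

Put $\mathcal E=\ker(P-1)$, $l=\dim\mathcal E$ and $\mathcal F_\pm=\ker(P^T\mp1)$. The plane $L=\{p=0\}$ is the fixed set of $\mathcal R$. Thus $I(L)\subset\mathcal E$, and the tangent space of $L$ intersects that of a torus in $\mathcal F_-$.

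We have $H(PI)=H(I)$, so the frequency vector $\varpi=\partial H/\partial I$ maps $\mathcal E$ into $\mathcal F_+$. This restriction is a local diffeomorphism, because the Hessian is injective and both spaces have dimension $l$.

The subspace $\mathcal F_+$ is rational. It defines a subtorus $\mathcal T=\mathcal F_+/\mathcal L$, where $\mathcal L=\mathcal F_+\cap2\pi\mathbb Z^n$. Since $\mathcal F_+\cap\mathcal F_-=0$, the map $(a,\theta)\mapsto g^\theta(a,0)$ is a local diffeomorphism from $U\times\mathcal T$ into the $(n+l)$-dimensional manifold $\{I\in\mathcal E\}$. Let $\Phi(a,\theta)$ be its position component. Then $q(t)=\Phi(a,t\varpi(a))$.

*The singular set.* The pair $(\Phi,\varpi)$ gives local coordinates on $U\times\mathcal T$, except on the closed set $Z$ where the invariant torus projects singularly to configuration space. This set has measure zero, by the standard positivity argument for conjugate points [15], which we recall.

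Let the columns of $(Q(t),\dot Q(t))$ be a basis of the tangent space of a torus, transported along an orbit. The matrix $Q^T\dot Q$ is symmetric. If $Q(t_0)v=0$ with $v\ne0$, then $\dot Q(t_0)v$ is nonzero and orthogonal to the range of $Q(t_0)$. Hence $\det Q$ vanishes at $t_0$ to the finite order $\dim\ker Q(t_0)$. Each orbit thus meets $Z$ at isolated times. The flow preserves $da\,d\theta$, where $d\theta$ is normalized Haar measure, so Fubini's theorem shows that $Z$ is null.

*Convergence.* Let $F(a,\theta)\ge0$ be continuous, with compact support in a small chart with coordinates $(q,\varpi)$. Write $F\,da\,d\theta=\hat F\,dq\,d\varpi$. For large $t$, the image of $F(a,t\varpi(a))\,da$ under $a\mapsto q(t)$ has density

$$\sum_{\varpi:\ t\varpi-\theta(q,\varpi)\in\mathcal L}\frac{\operatorname{vol}(\mathcal F_+/\mathcal L)\;\hat F(q,\varpi)}{|\det(t\,\mathrm{Id}-\partial_\varpi\theta)|}. \tag{17}$$

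The map $\varpi\mapsto\varpi-\theta/t$ is $O(1/t)$-close to the identity in $C^1$. So (17) is, up to a factor $1+O(1/t)$, a Riemann sum of mesh $O(1/t)$. It converges to $\int\hat F\,d\varpi$ uniformly in $q$, and hence in $L^1$.

Given $\delta>0$, choose a finite sum $F$ of such functions with $0\le F\le f$ and $\iint(f-F)\,da\,d\theta<\delta$. This is possible because $Z$ is closed and null. The remaining part of the distribution of $q(t)$ is a positive measure. By conservation of mass, its mass is eventually less than $\delta$. The total variation norm of the difference between the distribution of $q(t)$ and the image of $f\,da\,d\theta$ under $\Phi$ therefore has upper limit at most $2\delta$. This image is absolutely continuous, since $\Phi$ is a submersion off $Z$.

*The Toda lattice.* For $H=\frac12\sum p_i^2+\sum e^{q_i-q_{i+1}}$, reduced to $\sum q_i=\sum p_i=0$, we use three facts from [12] (Theorems 1.1 and 1.2, and Section 2).

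1. There are global analytic Birkhoff coordinates, with actions $I_1,\dots,I_{N-1}$.
2. The Hessian of $H(I)$ is positive definite wherever all the actions are positive.
3. All the actions are positive exactly when the periodic and antiperiodic Jacobi matrices both have simple spectrum.

At $p=0$, these matrices have zero diagonal and off-diagonal entries $e^{(q_i-q_{i+1})/2}$, with the corner entry taken with either sign. Set $q_i-q_{i+1}=R$ for $i<N$, and let $R\to\infty$. After division by $e^{R/2}$, both matrices tend to the tridiagonal matrix with unit off-diagonal entries, whose spectrum is simple. Their discriminants are analytic in $q$ and not identically zero. They are therefore nonzero almost everywhere, which verifies the hypotheses. ∎

**Conclusions**

The distribution of particles released from rest in the planar Toda potential is governed by the single elliptic function (4). Its singular skeleton consists of $2(\omega(h_E)-1)t/\pi+O(1)$ lines, all but boundedly many of which are fold rings or six-cusped triangles. The distribution converges to the explicit steady state (13), which has a $|q|^{-1/2}$ peak and three logarithmic ridges. The $L^1$ error is of exact order $t^{-1/2}$. Convergence in total variation persists for every number of lattice particles and every initial density.

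Some questions remain open. We have not classified the boundedly many patterns near the center or cut by the edge of the ensemble. For more than three particles, Theorem 4 provides no rate. The non-integrable and quantum cases raised in [6] lie outside the present method.
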